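\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pt}{\mathrm{pt}}
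\newcommand{\RsHom}{R\mathcal{H}om}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{The global Bayer--Macr\`i map on del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu's decomposition of the Bayer--Macr\`i line bundle turns Bridgeland walls into Mori walls, provided that a global Bayer--Macr\`i map exists. We construct this map on every del Pezzo surface $S$, for every primitive class of sheaves of dimension $1$ or $2$. When the moduli space has the maximal Picard number $\rho(S)+1$, we also prove the converse: the two kinds of walls coincide in the movable cone, and every small $\QQ$-factorial modification is a smooth Bridgeland moduli space of the same class. This applies in positive rank to every $c_2$ above the minimal one, and in rank zero to every ample class of positive genus. In rank zero we obtain a rational polyhedral fundamental domain for the movable cone.
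\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a smooth complex projective surface and $M$ a moduli space of stable sheaves of class $v$ on $S$. Two chamber structures are attached to $M$. One lies in $N^1(M)$, and its chambers correspond to birational models of $M$. The other lies in Bridgeland's manifold $\Stab(S)$ \cite{Bri07}, and its chambers correspond to moduli spaces $M_\sigma(v)$ of complexes. Bayer and Macr\`i \cite{BM14a} compared them, one chamber at a time, through a nef class $\ell_\sigma$ on $M_\sigma(v)$. A \emph{global} Bayer--Macr\`i map glues these classes into a single map with values in $N^1(M)$.

Liu \cite{Liu18} decomposed $\ell_\sigma$ for the stability conditions $\sigma_{\omega,\beta}$ of Arcara and Bertram \cite{AB13}. On a wall of center $C$ and radius $R$ in the frame $(H,\gamma,u)$, the formulas read
\begin{equation}\label{eq-liu}
\ell_\sigma=-C\widetilde H-u\widetilde\gamma+\tfrac12\widetilde{K_S}-\mathcal B_0,
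\qquad
\ell_\sigma=\tfrac12\bigl((R^2-C^2)H^2-u^2\gamma^2\bigr)\mathcal S-\mathcal T
\end{equation}
for sheaves of dimension $2$ and $1$, respectively. The main theorems \cite[Theorems 4.10 and 4.13]{Liu18} use them to pass from Bridgeland walls to Mori walls. They assume that a global map exists, and they do not say whether every Mori wall is obtained.

Both questions were answered for K3 surfaces by Bayer and Macr\`i \cite{BM14b}, and for $\PP^2$ by Li and Zhao \cite{LZ19a}, following \cite{ABCH13,BMW14,CHW17,Woo13}. For other del Pezzo surfaces, Bertram and Coskun \cite{BC13} proposed the correspondence for Hilbert schemes and checked examples, and Arcara and Miles \cite{AM17} proved projectivity in Picard rank $2$. The first wall and the nef cone were studied in \cite{BHL16,CH18}. Nuer, Tajakka, and Tirabassi \cite{NTTa,NTTb} recently proved that $\ell_\sigma$ is ample on $M_\sigma(v)$, and we use their theorem.

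In this article, $S$ is any del Pezzo surface and $v$ is any primitive class of sheaves of dimension $1$ or $2$. Theorem~\ref{thm-global} constructs the global Bayer--Macr\`i map on the stability conditions considered by Liu. As on $\PP^2$, divisorial contractions must be allowed in the gluing.

Our main result, Theorem~\ref{thm-main}, is the converse. One always has $\rho(M)\leq\rho(S)+1$. Equality holds in rank at least $2$ as soon as a slope-stable sheaf with smaller $c_2$ exists, for Hilbert schemes of at least two points, and in rank zero when $c_1(v)$ is ample of positive genus. In all these cases we prove the following. Every class in the interior of the movable cone is a Bayer--Macr\`i class. Every small $\QQ$-factorial modification of $M$ is a smooth fine moduli space $M_\sigma(v)$. Away from the Uhlenbeck wall, Mori walls and Bridgeland walls coincide. On the Gieseker side of that wall, the stable base locus of a movable class is exactly the Bridgeland unstable locus. We do not prove the converse for the remaining spaces of smaller Picard number, and we do not treat nonprimitive classes.

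The stability conditions $\sigma_{\omega,\beta}$ are not enough for the converse (see Example~\ref{ex-elliptic}). We use geometric stability conditions beyond the Bogomolov bound, as in \cite{LZ19a,FLZ22}. They are controlled on a region $\W$ modeled on the inequalities of Dr\'ezet and Le Potier \cite{DLP85}, whose role in the birational geometry over $\PP^2$ was found in \cite{CHW17}. The proof is a continuity argument. It meets two obstacles, a wall that contracts no curve and the boundary of $\W$. Lemmas~\ref{lem-strata} and~\ref{lem-orthogonal} show that, inside the movable cone, either obstacle would force $\rho(M)\leq\rho(S)$.

As an application, Theorem~\ref{thm-cone} describes the movable cone for sheaves of dimension $1$. If $\rho(S)\geq2$, then $M$ is not a Mori dream space, but it has only finitely many small modifications up to isomorphism.

\subsection*{Outline of the article}
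Section~\ref{sec-stab} constructs the stability conditions and proves the vanishing of $\Ext^2$. Section~\ref{sec-lines} studies determinant line bundles on the moduli stacks. The global map is constructed in Section~\ref{sec-global}, and the main theorem is proved in Section~\ref{sec-main}. Section~\ref{sec-dim1} contains the application.

\section{Bridgeland stability conditions}\label{sec-stab}

\subsection{Notation and known results}
From now on $S$ is a del Pezzo surface, $K=K_S$, $L=-K$, and $d=L^2$. The Grothendieck group $\Lambda$ of $S$ has a basis given by a full exceptional collection, so the Euler form $\chi$ is unimodular. Fix a Euclidean norm on $\Lambda_\RR$. Let $\pt$ be the class of a skyscraper sheaf, and put
\[
\ch^\xi=e^{-\xi}\ch,\qquad \deg=L.c_1,\qquad \deg_s=\deg-s\rk,\qquad \mu=\deg/\rk.
\]
Slopes refer to $L$ unless another polarization is named. By Riemann--Roch,
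\begin{gather}
\chi(u,u')-\chi(u',u)=\rk u\,\deg u'-\rk u'\deg u,\label{eq-skew}\\
q(u):=-\chi(u,u)=\ch_1^\xi(u)^2-2\rk u\,\ch_2^\xi(u)-(\rk u)^2.\label{eq-q}
\end{gather}

Let $\A_s$ be the tilt of $\mathrm{Coh}(S)$ at the slope $s$. For its objects, $H^{-1}$ is torsion-free with Harder--Narasimhan (HN) slopes $\leq s$, and $H^0$ has HN slopes $>s$. For $t<t'$, let $\C(t,t']$ consist of the torsion-free sheaves with HN slopes in $(t,t']$. There are torsion pairs
\begin{equation}\label{eq-torsion}
\bigl(\A_t\cap\A_{t'},\ \C(t,t']\bigr)\text{ in }\A_t,\qquad
\bigl(\C(t,t'][1],\ \A_t\cap\A_{t'}\bigr)\text{ in }\A_{t'}.
\end{equation}

The central charge of $\sigma_{\omega,\beta}$ is $-\ch_2^\beta+\frac12\omega^2\rk+i\,\omega.\ch_1^\beta$. Let $\Stab^\dag(S)$ be the component containing these stability conditions, with the support property on $\Lambda$. We use the following facts about $\sigma\in\Stab^\dag(S)$.

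\begin{itemize}
\item[(F1)] The stack $\fM_\sigma(u)$ of semistable objects of class $u$ and fixed phase is open and of finite type. It has a projective good moduli space $M_\sigma(u)$, on which $\ell_\sigma$ is ample \cite[Theorem A]{NTTa}, \cite[Corollary 2.5]{NTTb}.
\item[(F2)] Fix a bound on the mass. The $\sigma$-semistable objects within this bound have finitely many classes. For such objects, and uniformly for $\sigma'$ near $\sigma$, stable objects stay stable and $\sigma'$-HN filtrations are filtrations in the slice of $\sigma$. Moreover, $\sigma'$-semistable objects within the bound are $\sigma$-semistable. See \cite[Section 9]{Bri08} and \cite[Lemma 1.6]{NTTb}.
\item[(F3)] Let $Q$ be a quadratic form that is nonnegative on all $\sigma$-stable classes. A path of central charges starting at that of $\sigma$ lifts to $\Stab^\dag(S)$ if $Q$ is negative definite on all their kernels \cite[Appendix A]{BMS16}.
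\item[(F4)] Along a path with constant $\Re Z$, the categories $\cP(\frac12)$ and $\cP(>\frac12)$ are constant. Along a path with constant $\Im Z$, the heart is constant.
\end{itemize}
To see (F4), take a $\sigma$-semistable object of phase near $\frac12$. Its extreme HN factors for a nearby $\sigma'$ are a subobject and a quotient in the heart of $\sigma$, and the sign of $\Re Z$ decides on which side of $\frac12$ they lie. The second assertion follows by rotation.

Moduli spaces of twisted Gieseker semistable sheaves, including Simpson's spaces in dimension $1$, are the spaces $M_{\sigma_{tH,\beta}}(v)$ for $t\gg0$ (see \cite[Theorem 1.2]{LQ14}). We call all of them \emph{Gieseker spaces}. We call a class of objects \emph{hereditary} if $\Ext^i(A,B)=0$ for $i\neq0,1$ and all $A,B$ in it.

\subsection{Weights}
A \emph{weight} is a linear form $w$ on $\Lambda_\RR$. It is \emph{normalized} if $w(\pt)=1$. In that case it has a unique expression
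\[
w=\ch_2^\xi-\tau\rk,\qquad \xi\in N^1(S),\ \tau\in\RR,
\]
and we put $m=L.\xi$ and $s_\pm=m\pm d/2$. Then
\begin{equation}\label{eq-twist}
w(u\otimes L)=w(u)+\deg_{s_-}u,\qquad w(u\otimes K)=w(u)-\deg_{s_+}u.
\end{equation}
Write $\sigma_{w,s}=(-w+i\deg_s,\A_s)$.

Suppose that $\Im Z(v)>0$ for $\sigma=\sigma_{\omega,\beta}$, and let $\lambda$ be the Bridgeland slope of $v$. The weight $w_\sigma=-\Re Z-\lambda\Im Z$ is normalized and vanishes on $v$. It has
\begin{equation}\label{eq-xi}
\xi=\beta+\lambda\omega=CH+u\gamma,\qquad 2\tau=(1+\lambda^2)\omega^2=R^2H^2,
\end{equation}
where the last expressions use the notation of \eqref{eq-liu}. After a shear of the central charge we have $\Re Z=-w_\sigma$, and $v$ has phase $\frac12$.

Conversely, let $w$ be normalized with $\tau>0$. The solutions $(\omega,\beta,\lambda)$ of \eqref{eq-xi} form a connected family. By (F4), the categories $\cP_w=\cP(\frac12)$ and $\cP_w^>=\cP(>\frac12)$ depend only on $w$. Taking $\omega$ proportional to $L$ shows that they are computed by $\sigma_{w,s}$ whenever $|s-m|<\sqrt{2d\tau}$.

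The next lemma is close to the smoothness results of Li and Zhao \cite{LZ19a,LZ19b}.

\begin{lemma}\label{lem-divisorial}
If $\tau>0$, then $\cP_w$ is hereditary.
\end{lemma}

\begin{proof}
Put $w_x=\ch_2^{\xi+xL}-\tau\rk$. For $x<y$ we have $w_x-w_y=(y-x)\deg_t$ with $t=m+(x+y)d/2$. If $y-x$ is small, then $\sigma_{w_x,t}$ and $\sigma_{w_y,t}$ are stability conditions that differ by a shear. Hence $\cP_{w_y}$ and $\cP_{w_y}^>$ are contained in $\cP_{w_x}^>$. Subdividing $[0,1]$, we get $\cP_w\otimes L=\cP_{w_1}\subset\cP_w^>$. For $A,B\in\cP_w$ and $i\geq2$, this gives $\Ext^i(B,A)^*=\Hom(A\otimes L,B[2-i])=0$.
\end{proof}

We call $s\in(s_-,s_+)$ \emph{admissible} for $w$ if $\sigma_{w,s}\in\Stab^\dag(S)$. By (F4), this is an open condition on $w$. Such a stability condition is geometric, since skyscraper sheaves are simple objects of $\A_s$.

\begin{lemma}\label{lem-exist}
If $\tau>-\frac12$, then there are admissible numbers arbitrarily close to $m$.
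\end{lemma}

\begin{proof}
Let $w'=\ch_2^\xi-\tau'\rk$, where $\tau\leq\tau'\leq\tau_1:=\max(\tau,1)$. On the kernel of $-w'+i\deg_m$ we have $L.\ch_1^\xi=0$ and $q=(\ch_1^\xi)^2-(1+2\tau')\rk^2$. This form is negative definite. By compactness, for some $0<\epsilon<\frac12$ the form $q_\epsilon=q+\epsilon\|\cdot\|^2$ is negative definite on the kernel of $-w'+i\deg_s$, for all such $w'$ and all $|s-m|<\epsilon$.

Only finitely many $u\in\Lambda$ satisfy $q(u)\geq-1$ and $q_\epsilon(u)<0$, and they have $q(u)=-1$. None has $\rk u=\deg u=0$, because $c_1^2\equiv\deg\pmod 2$. Choose a rational $s$ near $m$ with $\deg_su\neq0$ for all of them. For $c\gg0$, the form $Q=q_\epsilon+c\deg_s^2$ is nonnegative on every $u\in\Lambda$ with $q(u)\geq-1$.

For $\tau'=\tau_1$, every $\sigma_{w',s}$-stable object has $q\geq-1$. In phase less than $1$, this follows from Lemma~\ref{lem-divisorial}. In phase $1$, the object is a skyscraper sheaf, with $q=0$, or the shift of a slope-stable bundle, with $\Ext^2=0$. Now decrease $\tau'$ to $\tau$, using (F3) and (F4).
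\end{proof}

\subsection{The Dr\'ezet--Le Potier region}

\begin{definition}
Let $\W$ be the set of normalized weights $w$ such that $w(F)\leq0$ for every slope-semistable torsion-free sheaf $F$ with $s_-\leq\mu(F)\leq s_+$.
\end{definition}

By \eqref{eq-twist}, the minimum of $w(F\otimes L^k)$ over $k\in\ZZ$ is attained exactly when the slope of $F\otimes L^k$ lies in $[s_-,s_+]$. This minimum is continuous in $w$, so $\W$ is closed.

\begin{lemma}\label{lem-bounds}
We have $\{\tau\geq d/8\}\subset\W\subset\{\tau>-\frac12\}$.
\end{lemma}

\begin{proof}
For $F$ as in the definition, the Bogomolov inequality and the Hodge index theorem give $\ch_2^\xi(F)/\rk F\leq(\mu(F)-m)^2/2d\leq d/8$. This proves the first inclusion.

Let $w\in\W$, and denote by a subscript $\perp$ the orthogonal projection to $L^\perp$. Any line bundle $N$ can be twisted by a power of $L$ so that $L.N\in[s_-,s_+]$. Then
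\begin{equation}\label{eq-linebundle}
2\tau\geq(N-\xi)^2=(N_\perp-\xi_\perp)^2+(L.N-m)^2/d.
\end{equation}
For $d=1$, the $N_\perp$ form the lattice $E_8(-1)$. The covering radius of $E_8$ is $1$. It is attained only at the deep holes, which are the lattice translates of the points $\lambda/2$ with $\lambda$ a lattice vector and $\lambda^2=-4$ \cite[Chapter 4, Section 8.1]{CS99}.

For $d\geq2$, blow up $S$ to a del Pezzo surface of degree $1$. This presents the lattice of the $N_\perp$ as an orthogonal projection of $E_8(-1)$, with fibers of dimension $d-1$. The fiber over $\xi_\perp$ contains a point that is not a deep hole. So $(N_\perp-\xi_\perp)^2>-1$ for some $N$, and $\tau>-\frac12$.

For $d=1$, we get $\tau\geq-\frac12$ from \eqref{eq-linebundle}. In case of equality we may twist so that $\xi=\lambda/2$ with $\lambda$ as above. Since $\chi(\OO(-L-\lambda))=-1$, there is a nonsplit extension
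\[
0\to\OO\to F\to\OO(L+\lambda)\to0.
\]
It is stable of slope $\frac12=s_+$, and $w(F)=0+\frac12>0$. This is a contradiction.
\end{proof}

An object $E\in\A_t$ is \emph{$(w,t)$-semistable} if $w(E)=0$ and $w\leq0$ on all its subobjects in $\A_t$. For admissible $t$, these objects form the slice $\cP(\frac12)$ of $\sigma_{w,t}$. We call $E$ \emph{$w$-semistable} if it is $(w,t)$-semistable for every $t\in(s_-,s_+)$. This is a closed condition on $w$.

\begin{lemma}\label{lem-hereditary}
Let $w\in\W$, let $s$ be admissible, and let $\cP$ be the slice $\cP(\frac12)$ of $\sigma_{w,s}$.
\begin{enumerate}
\item[(a)] The category $\cP$ is hereditary.
\item[(b)] If a sheaf $E$ is a stable object of $\cP$ and $\Ext^1(E,E)\neq0$, then $E$ is $w$-semistable.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with three observations.

(i) \emph{For $s_-\leq t<t'\leq s_+$, an object $E$ of $\mathcal B=\A_t\cap\A_{t'}$ is $(w,t)$-semistable if and only if it is $(w,t')$-semistable.} Let $J\subset E$ in $\A_t$, and let $J'\in\mathcal B$ be its torsion part for \eqref{eq-torsion}. Then $E/J'\in\mathcal B$, so $J'\subset E$ in $\A_{t'}$. Since $J/J'\in\C(t,t']$, we have $w(J)\leq w(J')$. Dually, let $Q$ be a quotient of $E$ in $\A_{t'}$. Its torsion-free part $Q'\in\mathcal B$ is a quotient of $E$ in $\A_t$, and $w(Q)\geq w(Q')$.

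(ii) \emph{A stable object of $\cP$ lies in $\A_{s_+}$ or in $\C(s,s_+]$. It also lies in $\A_{s_-}$ or in $\C(s_-,s][1]$.} Indeed, its largest quotient in $\C(s,s_+]$ has $w\leq0$, so it is zero or the whole object. The same holds for its largest subobject in $\C(s_-,s][1]$, which has $w\geq0$.

(iii) \emph{Let $X$ be $(w,s_-)$-semistable, and let $Y$ be $(w,s_+)$-semistable with all slopes of $H^{-1}(Y)$ less than $s_+$. Then $\Hom(X\otimes L,Y)=0$.} Let $I$ be the image of such a map in $\A_{s_+}$. Then $I\otimes K$ is a quotient of $X$ in $\A_{s_-}$, so
\[
0\leq w(I\otimes K)=w(I)-\deg_{s_+}I\leq w(I)\leq0.
\]
Thus $\deg_{s_+}I=0$. As $H^{-1}(I)\subset H^{-1}(Y)$, the object $I$ is a sheaf of finite length. Its length is $w(I)=0$.

To prove (a), it suffices to show that $\Hom(X\otimes L,Y[-i])=0$ for stable $X,Y\in\cP$ and $i\geq0$. The object $X\otimes L\in\A_{s+d}$ is an extension of an object of $\A_s$ by one of $\A_s[1]$. This settles $i>0$. Let $i=0$. If $Y\in\C(s,s_+]$, then $Y\in\A_{s+d}[-1]$. If $X\in\C(s_-,s][1]$, then $X\otimes L\in\A_s[1]$. In both cases there are no maps. In the remaining case, (ii) and (i) show that (iii) applies.

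For (b), we have $E\in\A_t$ for all $t\leq s$. By (i) and (ii), we may assume that $E\in\C(s,s_+]$. Its last slope HN factor has $w\leq0$, so $E$ is slope-semistable. If $\mu(E)=s_+$, we conclude by (i). Suppose that $\mu(E)<s_+$. The quotients of $E[1]$ in $\A_{s_+}$ lie in $\C(s,s_+][1]$, so $E[1]$ is $(w,s_+)$-semistable. Applying (iii) to $X=E$ and $Y=E[1]$ gives $\Ext^1(E,E)=0$, a contradiction.
\end{proof}

\section{Bayer--Macr\`i line bundles}\label{sec-lines}

\subsection{The Mukai morphism}
Fix a primitive class $v$ of rank $r$, with $r>0$, or with $r=0$ and $\deg v>0$. Let $v^\perp$ be the space of weights vanishing on $v$. An integral $w\in v^\perp$ has the form $\chi(G,\cdot)$. On the base of a family $\E$ of objects of class $v$, it defines the line bundle
\[
\theta(w)=\det\RsHom(G,\E)^{-1}.
\]
Here and below, $\RsHom$ includes the pushforward along $S$. We extend $\theta$ linearly. If the base is a smooth projective curve $T$, write $[\E]=v\boxtimes1+u\boxtimes\pt$ numerically. We call $u$ the \emph{class of the family}. It agrees modulo $v$ with the class of the pushforward of $\E$ to $S$, and
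\begin{equation}\label{eq-degree}
\theta(w).T=-w(u).
\end{equation}
Thus $\theta(w)$ is a positive multiple of $\ell_\sigma$ when $\Re Z=-w$ and $v$ has phase $\frac12$. We scale $\ell_\sigma$ so that the two are equal.

In the notation of \cite{Liu18}, we have $\mathcal S=\theta(-\rk)$ for $r=0$. For $r>0$, we have $\widetilde N=\theta(w_N)$, where $w_N=N.\ch_1^\nu$ and $\nu=c_1(v)/r$. The right-hand sides of \eqref{eq-liu} are $\theta(w_\sigma)$.

If an integral weight $w$ vanishes on all stable factors of the objects of $\fM_\sigma(v)$, then the stabilizers of closed points act trivially on $\theta(w)$. In that case $\theta(w)$ descends to $M_\sigma(v)$ \cite[Theorem 10.3]{Alp13}.

We say that $\sigma$ is \emph{generic} for a primitive class if all semistable objects of that class are stable. The following lemma is the diagonal argument of Ellingsrud--Str{\o}mme and Beauville \cite{ES93,Bea95}, combined with Mukai's argument for connectedness (see \cite{KLS06}).

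\begin{lemma}\label{lem-diagonal}
Let $a$ be primitive and $\sigma$ generic for $a$. Suppose that $Y=M_\sigma(a)$ is nonempty and that its objects form a hereditary class. Then $Y$ is smooth and irreducible of dimension $n=1+q(a)$, and it has a universal family $\mathcal U$. Moreover,
\begin{equation}\label{eq-one}
\int_Yc_n\bigl(-\RsHom(\mathcal U,A)\bigr)=1\quad\text{for every object $A$ of class $a$}.
\end{equation}
Finally, $\Pic(Y)_\QQ=N^1(Y)_\QQ$, and $\theta\colon a^\perp\to N^1(Y)$ is surjective.
\end{lemma}

\begin{proof}
Smoothness is clear. Since $\chi$ is unimodular, there is a determinant line bundle of scalar weight $1$. So a universal family exists, and we normalize it to make this line bundle trivial.

Let $Y'$ be a component of $Y$. On $Y'\times Y'$, the complex $\RsHom(\mathcal U_1,\mathcal U_2)$ is a two-term complex of vector bundles. It degenerates exactly along the diagonal, as a scheme, and in the expected codimension. By the Porteous formula, the diagonal has class $c_n(-\RsHom(\mathcal U_1,\mathcal U_2))$. This proves \eqref{eq-one} on $Y'$, because the integral depends only on the class of $A$. For $A\in Y\setminus Y'$, the class $-\RsHom(\mathcal U,A)$ would be that of a vector bundle of rank $n-1$ on $Y'$. Hence $Y=Y'$.

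Expanding $\mathcal U$ in a full exceptional collection decomposes the diagonal in the Chow ring. So numerical and rational equivalence agree, and the Chern classes of the components of $\mathcal U$ generate the ring. In degree $1$ this gives the last assertion.
\end{proof}

In particular, $\rho(Y)\leq\rho(S)+1$, with equality if and only if $\theta$ is injective.

\subsection{Unstable loci}
Let $\sigma\in\Stab^\dag(S)$. Assume that the slice $\cP$ containing the objects of $\fM_\sigma(v)$ is hereditary. Then $\fM_\sigma(v)$ is smooth of dimension $q(v)$.

\begin{lemma}\label{lem-vanishing}
Let $\fX$ be a connected component of $\fM_\sigma(v)$, let $E\in\fX$, and let $A\subset E$ in $\cP$. If $w\in v^\perp$ is integral and $w(A)>0$, then every section of $\theta(w)$ on $\fX$ vanishes at $E$.
\end{lemma}

\begin{proof}
Multiply the extension class of $E$ by a section of $\OO_{\PP^1}(1)$. This gives an extension of $(E/A)\boxtimes\OO$ by $A\boxtimes\OO(1)$. It is a family in $\fX$ with general member $E$, on which $\theta(w)$ has degree $-w(A)<0$.
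\end{proof}

Let $\sigma_+$ be close to $\sigma$ and generic for $v$, and put $M_+=M_{\sigma_+}(v)$. A $\sigma_+$-unstable object $E\in\fM_\sigma(v)$ sits in an exact sequence
\begin{equation}\label{eq-HN}
0\to A\to E\to B\to0
\end{equation}
in $\cP$, where $A$ is its first $\sigma_+$-HN factor. Let $a$ and $b$ be the classes of $A$ and $B$. We stratify the unstable locus by $a$.

\begin{lemma}\label{lem-strata}
\begin{enumerate}
\item[(a)] The stratum of $a$ has pure codimension $-\chi(a,b)$.
\item[(b)] Suppose that $M_+\neq\emptyset$ and that $\theta\colon v^\perp\to N^1(M_+)$ is injective. Let $\fX$ be the component of $\fM_\sigma(v)$ containing $\fM_{\sigma_+}(v)$. Then $\fX\setminus\fM_{\sigma_+}(v)$ has codimension at least $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stack of all extensions in $\cP$ with classes $a,b$ is smooth of dimension $-\chi(a,a)-\chi(b,b)-\chi(b,a)$. The sequences \eqref{eq-HN} form an open substack. By uniqueness of the HN filtration, it maps bijectively to the stratum and preserves stabilizers. This proves (a).

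For (b), suppose that there is a sequence \eqref{eq-HN} with $\chi(a,b)=-1$. Then $a$ is primitive. A small perturbation of $\sigma_+$ leaves $M_+$ unchanged, so we may assume from the start that $\sigma_+$ is generic for every primitive class. Apply Lemma~\ref{lem-diagonal} to $Y=M_{\sigma_+}(a)$. For a family $\E$ over a curve $T$, consider
\[
\int_{Y\times T}c_{n+1}\bigl(-\RsHom(\mathcal U,\E)\bigr).
\]
The point class of $T$ has square zero. So this integral is a linear function $k(u)$ of the class $u$ of the family.

Suppose that the members of $\E$ lie in $M_+$. They receive no maps from objects of $Y$, which have larger phase. Hence $-\RsHom(\mathcal U,\E)$ is the class of a vector bundle of rank $-\chi(a,v)=n$, and $k(u)=0$. A constant family twisted by $\OO_{\PP^1}(1)$ gives $k(v)=0$. By \eqref{eq-degree}, the weight $k$ lies in the kernel of $\theta$ on $M_+$.

Now take $\E=(A\boxtimes\OO)\oplus(B\boxtimes\OO(1))$ over $\PP^1$, which has class $b$. Objects of $Y$ have no maps to $B$, so $-\RsHom(\mathcal U,B)$ is the class of a line bundle. The Whitney formula and \eqref{eq-one} give $k(b)=1$. Thus $k\neq0$, contrary to injectivity.
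\end{proof}

\begin{remark}\label{rem-slope}
For an ample $N$, the torsion-free $\mu_N$-semistable sheaves of a given slope form a hereditary class, since $K.N<0$. The last two lemmas hold, with the same proofs, for the stack of such sheaves of class $v$. Subobjects become saturated subsheaves of the same slope, and $\sigma_+$ becomes $N$-Gieseker stability with a general twist.
\end{remark}

\section{The global Bayer--Macr\`i map}\label{sec-global}

Consider the stability conditions $\sigma_{\omega,\beta}$ with $\Im Z(v)>0$. Let $\mathcal D$ be the union of the closures of those chambers in this set for which $M_\sigma(v)\neq\emptyset$. We write $\Mov$ for the closed movable cone. A birational map is a \emph{contraction} if its inverse contracts no divisor.

\begin{theorem}\label{thm-global}
Assume that $\mathcal D\neq\emptyset$. Let $M_0$ be the Gieseker space of class $v$ for the polarization $L$ and a general twist.
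\begin{enumerate}
\item[(a)] For every generic $\sigma\in\mathcal D$, the space $M_\sigma(v)$ is a smooth projective variety. It shares a dense open set of objects with $M_0$, and the resulting map $f_\sigma\colon M_0\dashrightarrow M_\sigma(v)$ is a birational contraction.
\item[(b)] The local maps $\sigma\mapsto f_\sigma^*\ell_\sigma$ glue to a continuous map $\ell\colon\mathcal D\to\Mov(M_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a normalized $w\in v^\perp$ with $\tau>0$, let $M_w$ be the moduli space of objects of class $v$ in $\cP_w$. For generic $w$, it is empty or a smooth projective variety, by Lemmas~\ref{lem-divisorial} and~\ref{lem-diagonal}. Put
\[
\kappa=\chi(v,\cdot)-\chi(\cdot,v)=r\deg-(\deg v)\rk\in v^\perp.
\]
The tangent bundle of $M_w$ has class $1-\RsHom(\E,\E)$. So \eqref{eq-degree} gives $-K_{M_w}=\theta(\kappa)$.

\emph{Step 1: crossing one wall.} Let $w_\pm$ be generic weights near $w$, with moduli spaces $M_\pm$, and assume that $M_-\neq\emptyset$. We adapt an argument of Schofield for quivers \cite{Sch92}. Let $E\in M_-\setminus M_+$, and consider \eqref{eq-HN}. As $E$ has only scalar endomorphisms, $\Hom(B,A)=0$ and $\Ext^1(B,A)\neq0$. Hence the stratum of $E$ has codimension
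\begin{equation}\label{eq-schofield}
-\chi(a,b)=\kappa(a)-\chi(b,a)\geq\kappa(a)+1.
\end{equation}
We use this in two cases.

First suppose that $w_+=w+\epsilon\kappa$ with $\epsilon>0$. Then $\kappa(a)\geq1$. So $M_-\setminus M_+$ has codimension at least $2$, and $M_+\dashrightarrow M_-$ is a birational contraction.

Next suppose that $\kappa$ vanishes on all stable factors of objects of class $v$ in $\cP_w$. By \eqref{eq-schofield}, the spaces $M_\pm$ share a dense open set. Both canonical classes are pulled back from the same class on $M_w$. On a common resolution, the two relative canonical divisors are therefore numerically equivalent. They are equal by the negativity lemma, and their supports are the exceptional divisors. So $M_+\dashrightarrow M_-$ is an isomorphism in codimension $1$.

\emph{Step 2: moving in the direction $\kappa$.} For $x\geq0$, the weight $w^x=w+x\kappa$ has
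\[
m^x=m-xrd,\qquad \tau^x=\tau+x\deg_mv+\tfrac12x^2r^2d.
\]
If $M_w\neq\emptyset$, then $\deg_mv>0$, so $\tau^x>0$ along the whole ray. For very general $w$, the first case of Step~1 gives birational contractions $M_{w^x}\dashrightarrow M_w$.

We claim that the second case holds at $w^x$ for $x\gg0$, uniformly for $w$ in a compact set. Let $u$ be the class of a stable factor. Since $\cP_{w^x}\subset\A_t$ for $|t-m^x|<\sqrt{2d\tau^x}$, we have
\[
0\leq\deg_tu\leq\deg_tv\quad\text{for all such }t.
\]
If $r=0$, these intervals exhaust $\RR$, and so $\rk u=0$. If $r>0$, their endpoints tend to $-\infty$ and to $\mu(v)$. Comparing the inequalities at the two ends gives $0\leq\rk u\leq r$. The inequality at the right end then shows that the integer $\kappa(u)=r\deg_{\mu(v)}u$ is zero. This proves the claim.

Choose a very general $w_0$ with $M_{w_0^x}=M_0$ for $x\gg0$. Follow the ray from $w$ to $w^x$, and then the segment from $w^x$ to $w_0^x$. This path crosses finitely many walls, and Step~1 proves (a).

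\emph{Step 3: gluing.} On each closed chamber, $\ell$ is the pullback of a continuously varying nef class that is ample in the interior. So its values lie in $\Mov(M_0)$. At a boundary point $\sigma$, this value is the pullback of $\ell_\sigma$ by the rational map $M_0\dashrightarrow M_\sigma(v)$ that sends a general sheaf to its S-equivalence class. It does not depend on the adjacent chamber. This proves (b).
\end{proof}

\section{From Mori walls to Bridgeland walls}\label{sec-main}

\subsection{The Picard number}
Let $M$ be a nonempty Gieseker space of class $v$, for any polarization $H$ and any twist, without strictly semistable sheaves.

\begin{assumption}\label{ass}
Either $r>0$ and $\rho(M)=\rho(S)+1$, or $r=0$ and $c_1(v)$ is ample of positive arithmetic genus.
\end{assumption}

For $r=1$, this holds for all Hilbert schemes of $n\geq2$ points \cite{Fog73}.

\begin{lemma}\label{lem-injective}
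\begin{enumerate}
\item[(a)] Let $r\geq2$. If there is a $\mu_H$-stable sheaf with the rank and $c_1$ of $v$ and with smaller $c_2$, then Assumption~\ref{ass} holds.
\item[(b)] Under Assumption~\ref{ass}, the map $\theta\colon v^\perp\to N^1(M)$ is an isomorphism. If moreover $r\leq1$ and $\theta(w)\in\Mov(M)$, then $w(\pt)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) There is a $\mu_H$-stable sheaf $E_1$ of class $v+\pt$. The kernels of the surjections $E_1\to\OO_p$ lie in $M$. A pencil of surjections at a fixed point gives a family of class $-\pt$. Let $C$ be a smooth curve along which $E_1$ is locally free. A line bundle quotient of $E_1|_C$ gives a family of class $-[\OO_C]$ modulo $v$ and $\pt$. These classes span $\Lambda_\QQ/\QQ v$, so $\theta$ is injective.

(b) For $r>0$, the first assertion follows from Lemma~\ref{lem-diagonal}. For $r=1$, the general exceptional fibers of the Hilbert--Chow morphism sweep out a divisor, and $\theta(w)$ has degree $w(\pt)$ on them.

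Let $r=0$, and let $D=c_1(v)$ have genus $g\geq1$. Take a smooth $C\in|D|$ and a line bundle $N_0$ on $C$ of class $v+\pt$. The family $N_0(-p)$, $p\in C$, has class $-g\cdot\pt$ modulo $v$. Such curves cover a dense subset of $M$, so $w(\pt)\geq0$ on the movable cone.

Now let $w=\chi(G,\cdot)$ be an integral weight in the kernel of $\theta$. Then $\rk G=w(\pt)=0$, and $\theta(w)$ restricts on the above family to $(\det G)^{-1}|_C$. As $\theta(w)$ is torsion, some power $N$ of $\det G$ is trivial on all smooth members of $|D|$. Therefore $N$ is a linear combination of components of members of a general pencil. We claim that all these components are proportional to $D$. Since $N.D=0$, this gives $N=0$. Then $\theta(w)$ is a multiple of $\mathcal S$, which is the nonzero pullback of the hyperplane class of $|D|$. Hence $w=0$.

To prove the claim, recall that $\dim|C_i|=\chi(\OO(C_i))-1$ for an integral curve $C_i$ on $S$. The members of $|D|$ whose reduced support is of a given type $C'=C_1+\dots+C_k$ form a family of dimension at most
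\[
\sum_i\dim|C_i|\leq\dim|C'|-\sum_{i<j}C_i.C_j.
\]
The system $|D|$ has no fixed part, and its members are connected. So a member of a general pencil with $k\geq2$ equals $C_1+C_2$ with $C_1.C_2=1$. We have $C_i^2=D.C_i-1\geq0$. If $C_i^2=0$, then $C_i$ is a fiber of a ruling and $C$ is a section, contrary to $g\geq1$. Otherwise $C_1$ and $C_2$ are proportional by the Hodge index theorem.
\end{proof}

\subsection{Leaving the Dr\'ezet--Le Potier region}

\begin{lemma}\label{lem-orthogonal}
Let $w\in\W\cap v^\perp$, and let $s$ be admissible with $\deg_sv>0$. Suppose that $w$ is a limit of normalized weights $w'\in v^\perp\setminus\W$. Then there is a torsion-free sheaf $F\neq0$ with $R\Hom(F,E)=0$ for every $\sigma_{w,s}$-stable $E\in\A_s$ of class $v$.
\end{lemma}

\begin{proof}
\emph{Step 1: a uniform margin.} Let $0\neq I\subsetneq E$ in $\A_s$. By (F2), all weights in a fixed neighborhood of $w$ in $v^\perp$ are negative on $I$. On a smaller neighborhood, $-w'(I)$ is therefore at least a constant times the distance from $[I]$ to $\RR v$. This distance is at least a constant times $\|I\|$, because $[I]$ is a lattice vector outside $\RR v$ and $0\leq\deg_sI\leq\deg_sv$. Quotients are treated in the same way. So there is a $\delta>0$ such that, for all $E$ and all $w'$ near $w$,
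\begin{equation}\label{eq-margin}
\begin{aligned}
w'(I)&\leq-\delta\|I\|&&\text{for proper subobjects $I$ of $E$},\\
w'(I)&\geq\delta\|I\|&&\text{for proper quotients $I$ of $E$}.
\end{aligned}
\end{equation}

\emph{Step 2: an extremal sheaf.} Put $\C=\C(s,s+d]$ and
\[
h=(\deg v+rd)\rk-r\deg.
\]
Then $h(v)=r^2d$ and $h(v\otimes L)=0$, and $h\geq(\deg_sv)\rk$ on $\C$. Choose $c>0$ such that $|h(u)|$ and $|h(u\otimes L)|$ are at most $c\|u\|$ for all $u$.

Take $w'\notin\W$ close to $w$, and let $t\in(s,s+d)$ be its number $s_+$. For $F\in\C$ define
\begin{equation}\label{eq-psi}
\psi(F)=w'(F)-\max_{F'\subset F}\deg_tF'=w'(F\otimes K)+\min_{F\twoheadrightarrow F''}\deg_tF'',
\end{equation}
where $F'$ and $F''$ run through all subsheaves and quotient sheaves, including zero. This function is additive over the slope HN factors. For slope-semistable $F$ it equals $\min(w'(F),w'(F\otimes K))$, which is the minimum of $w'$ over all twists of $F$ by powers of $L$. So $\psi$ takes a positive value.

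If $F$ is slope-semistable and $\psi(F)>0$, then $\ch(F)/\rk F$ lies in a fixed compact set, by the Bogomolov inequality and the Hodge index theorem. Also $\min(w(F),w(F\otimes K))\leq0$, because $w\in\W$. By taking $w'$ close enough to $w$, we can therefore arrange that
\[
\psi\leq\eta h\ \text{ on }\C,\qquad\text{with }0<\eta<\delta/3c.
\]

Consider $\Psi=\psi/h^2$ on the nonzero sheaves of $\C$. If $\Psi(F)>0$ and $F$ is not slope-semistable, then one of its HN factors has larger $\Psi$. For semistable $F$, a positive lower bound on $\Psi(F)$ bounds the rank, and so it leaves finitely many classes. Thus $\Psi$ attains a positive maximum. The maximizers are slope-semistable and have finitely many classes. Let $F$ be a maximizer for which $|\deg_tF|$ is largest.

We note that no $F_1\in\C$ and $z>0$ satisfy
\begin{equation}\label{eq-improve}
\psi(F_1)\geq\psi(F)+\delta z,\qquad h(F_1)\leq h(F)+cz.
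\end{equation}
Indeed, put $y=cz/h(F)$. From $\delta z\leq\eta(h(F)+cz)$ we get $y<1$. Then $\psi(F_1)/\psi(F)>1+3y\geq(1+y)^2$, so $\Psi(F_1)>\Psi(F)$.

\emph{Step 3: $\Hom(F,E)=0$.} Let $I\neq0$ and $F_1$ be the image and kernel in $\A_s$ of a map $F\to E$. Then $F_1\in\C$ by \eqref{eq-torsion}. The sheaf map $F_1\to F$ has kernel $H^{-1}(I)$, whose slopes are at most $s<t$. So the maximum in \eqref{eq-psi} is no larger for $F_1$ than for $F$, and
\[
\psi(F_1)\geq\psi(F)-w'(I).
\]
By \eqref{eq-margin} and \eqref{eq-improve}, we must have $I=E$. Then $\psi(F_1)\geq\psi(F)$ and $h(F_1)=h(F)-r^2d$. Hence $r=0$, and $F_1$ is a maximizer with $\psi(F_1)=\psi(F)$. This means that $\max(\deg_tF_1,0)=\max(\deg_tF,0)$. Since $\deg_tF_1=\deg_tF-\deg v$, we get $|\deg_tF_1|>|\deg_tF|$, a contradiction.

\emph{Step 4: $\Ext^1(F,E)=0$.} Otherwise Serre duality gives a nonzero map $E\otimes L\to F[1]$ in $\A_{s+d}$. Its image is $I\otimes L$ for a quotient $I\neq0$ of $E$. By \eqref{eq-torsion}, its cokernel is $F_1[1]$ with $F_1\in\C$, and $[F_1]=[F]+[I\otimes L]$. The sheaf map $F\to F_1$ has cokernel $H^0(I\otimes L)$, whose slopes exceed $s+d>t$. So the minimum in \eqref{eq-psi} is no smaller for $F_1$ than for $F$, and
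\[
\psi(F_1)\geq\psi(F)+w'(I).
\]
Again $I=E$. Then $h(F_1)=h(F)$, so $F_1$ is a maximizer and $\min(\deg_tF_1,0)=\min(\deg_tF,0)$. But $\deg_tF_1-\deg_tF=\deg_{t-d}v>0$. We reach the same contradiction.

Finally, $\Ext^i(F,E)=0$ for $i<0$ because $F,E\in\A_s$. It vanishes for $i\geq2$ by Serre duality, because $E\otimes L$ and $F[1]$ lie in $\A_{s+d}$.
\end{proof}

\subsection{The main theorem}
A class in the interior of $\Mov(M)$ lies on a \emph{Mori wall} if it is not ample on any small $\QQ$-factorial modification of $M$. We say that a moduli space or stack \emph{agrees with $M$ in codimension $1$} if the two have an open set of objects in common whose complement in each has codimension at least $2$.

\begin{theorem}\label{thm-main}
Let $S$ be a del Pezzo surface and let $M$ satisfy Assumption~\ref{ass}. Let $\theta(w)$ be any class in $\Mov(M)$.
\begin{enumerate}
\item[(a)] If $w(\pt)\neq0$, then there is a geometric $\sigma\in\Stab^\dag(S)$ whose Bayer--Macr\`i class is $\theta(w)$, such that $\fM_\sigma(v)$ is smooth and has a connected component $\fX$ that agrees with $M$ in codimension $1$. If $w$ is the weight of some $\sigma_{\omega,\beta}$, then one can take $\sigma=\sigma_{\omega,\beta}$.
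\item[(b)] If $w$ in (a) is integral, then the good moduli space of $\fX$ is
\[
\Proj\bigoplus_{k\geq0}H^0\bigl(M,\theta(kw)\bigr).
\]
If moreover $w(\pt)>0$, then the stable base locus of $\theta(w)$ on $M$ is the set of sheaves that are not $\sigma$-semistable.
\item[(c)] A class as in (a) in the interior of $\Mov(M)$ lies on a Mori wall if and only if $\fX$ contains a strictly semistable object. Every small $\QQ$-factorial modification of $M$ is a smooth fine moduli space $M_\sigma(v)$.
\item[(d)] If $w(\pt)=0$, then $\theta(w)\in\RR_{\geq0}\mathcal S$ for $r=0$, and $\theta(w)=\widetilde N$ with $N$ nef for $r>0$. If such a class is interior, then $r\geq2$ and $N$ is ample, so it is the Bayer--Macr\`i class of an Uhlenbeck wall.
\end{enumerate}
\end{theorem}

\begin{proof}
Work in the affine space of normalized weights in $v^\perp$. Let $\V$ be the convex open set of those $w$ for which $\theta(w)$ is interior to $\Mov(M)$. Let $\Omega$ be the interior of the set of those $w\in\W$ for which all sheaves of $M$ outside a closed subset of codimension at least $2$ are $w$-semistable.

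Choose $w_0$ in the Gieseker chamber with $\tau>d/8$. Then $\theta(w_0)$ is ample. Since $\dim M>0$, Lemmas~\ref{lem-bounds} and~\ref{lem-hereditary}(b) show that all sheaves of $M$ are $w$-semistable for $w$ near $w_0$. So $w_0\in\Omega\cap\V$.

\emph{Step 1: part (a) holds on $\overline\Omega$.} Let $w\in\overline\Omega\subset\W$. By Lemmas~\ref{lem-bounds} and~\ref{lem-exist}, there is an admissible $s$. If $\tau>0$, we take $s=m$, so that the slice of phase $\frac12$ is $\cP_w$. Put $\sigma=\sigma_{w,s}$. The stack $\fM_\sigma(v)$ is smooth by Lemma~\ref{lem-hereditary}.

Choose a very general $w_+\in\Omega$ near $w$. Put $\sigma_+=\sigma_{w_+,s}$ and $M_+=M_{\sigma_+}(v)$. The open set $U=M\cap M_+$ has complement of codimension at least $2$ in $M$. Consider
\[
v^\perp\xrightarrow{\ \theta\ }N^1(M_+)\longrightarrow\Pic(U)_\RR=N^1(M).
\]
The first map is surjective by Lemma~\ref{lem-diagonal}, and the composite is bijective by Lemma~\ref{lem-injective}. So both maps are bijective. In particular, $M_+\setminus U$ contains no divisor. By Lemma~\ref{lem-strata}(b), the component $\fX$ containing $\fM_{\sigma_+}(v)$ agrees with $M$ in codimension $1$. Consequently,
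\begin{equation}\label{eq-sections}
H^0(M,\theta(w'))=H^0(\fX,\theta(w'))=H^0(M_+,\theta(w'))
\end{equation}
for every integral $w'\in v^\perp$. As $M$ is irreducible, all its $\sigma$-semistable sheaves lie in $\fX$.

\emph{Step 2: $\V\subset\Omega$.} Since $\V$ is connected, it suffices to show that $\overline\Omega\cap\V\subset\Omega$. Let $w\in\overline\Omega\cap\V$, and keep the notation of Step~1.

The proper nonzero subobjects of phase $\frac12$ of objects of $\fX$ have finitely many classes $a$. None is proportional to $v$, since $v$ is primitive and $0<\deg_sa<\deg_sv$. As $w(a)=0$, there is a rational $w_a\in\V$ with $w_a(a)>0$. By Lemma~\ref{lem-vanishing} and \eqref{eq-sections}, the strictly $\sigma$-semistable sheaves of $M$ lie in the stable base loci of the classes $\theta(w_a)$. These loci have codimension at least $2$. So the open set $U'\subset M$ of $\sigma$-stable sheaves has complement of codimension at least $2$.

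A neighborhood of $w$ lies in $\W$. Otherwise Lemma~\ref{lem-orthogonal} gives a sheaf $F$ such that $\chi(F,\cdot)$ is a nonzero weight in $v^\perp$ whose line bundle is trivial on $U'$, hence on $M$. This contradicts Lemma~\ref{lem-injective}. By (F2) and Lemma~\ref{lem-hereditary}(b), the sheaves of $U'$ are $w'$-semistable for all $w'$ near $w$. Thus $w\in\Omega$.

After scaling, every movable class with $w(\pt)>0$ lies in $\overline\V\subset\overline\Omega$. This proves (a) for these classes.

\emph{Step 3: models and base loci.} Let $w\in\overline\V$ be rational. A multiple of $\theta(w)$ descends to the good moduli space $X$ of $\fX$, where it is ample by (F1). So \eqref{eq-sections} gives the first assertion of (b). It also shows that no $\sigma$-semistable sheaf lies in the stable base locus.

Conversely, let $E\in M$ lie outside the stable base locus of $\theta(w)$. Put $w_x=(1-x)w_0+xw$. The set of $x\in[0,1]$ for which $E$ is $w_x$-semistable is closed and contains $0$. Let $x<1$ belong to it. Every rational class near $\theta(w_x)$ is the sum of an ample class and a nonnegative rational multiple of $\theta(w)$. So $E$ lies in the stable base locus of none of them. As in Step~2, Lemma~\ref{lem-vanishing} shows that $E$ is stable at $w_x$. By (F2) and Lemma~\ref{lem-hereditary}(b), our set contains a neighborhood of $x$. Hence it contains $1$, and $E$ is $\sigma$-semistable.

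\emph{Step 4: walls.} Let $w\in\V$. If all objects of $\fX$ are stable, then $X=M_+$. This is a small modification on which $\theta(w)$ is ample.

Conversely, suppose that $\theta(w)$ is ample on a small $\QQ$-factorial modification $M'$. For $w_+$ close to $w$, the class $\theta(w_+)$ is ample on both $M'$ and $M_+$. So $M'=M_+$. The morphism $M_+\to X$ is surjective. If $\fX$ had a strictly semistable object, then some $E\in M_+$ would be strictly $\sigma$-semistable. By Lemma~\ref{lem-vanishing} and \eqref{eq-sections}, it would lie in the stable base loci of classes arbitrarily close to $\theta(w)$. These classes are ample on $M_+$, which is a contradiction.

This proves (c) for the classes with $w(\pt)>0$, and for the modifications whose ample cone contains such a class.

\emph{Step 5: the hyperplane $w(\pt)=0$.} Let $\theta(w)\in\Mov(M)$ with $w(\pt)=0$. Then $w_0+xw\in\V\subset\Omega$ for all $x\geq0$. Let $\xi_x$, $\tau_x$, $m_x$ be the invariants of this weight. We have $\xi_x=\xi_0-xN$ for some $N$, and $\tau_x=\frac12x^2N^2+O(x)$. Since $\tau_x>-\frac12$, we get $N^2\geq0$.

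If $r=0$, then $N.c_1(v)=0$, so $N=0$ by the Hodge index theorem. Thus $w=-c\rk$ and $\tau_x=\tau_0+cx$, so $c\geq0$.

If $r>0$, then $w=w_N$, and we may assume that $N\neq0$. The inequality $\deg_{m_x}v\geq0$ gives $L.N\geq0$. Hence $L.N>0$ and $m_x\to-\infty$. Let $C$ be a curve on $S$. For $x\gg0$ and all $E\in M$, the sheaf $E(-C)$ is a subobject of $E$ in $\A_{m_x}$. Taking $E$ semistable, we get
\[
w_0(E(-C))-xr\,N.C\leq0.
\]
So $N$ is nef. For an interior class we have $r\geq2$ by Lemma~\ref{lem-injective}, and all classes near $N$ are nef, so $N$ is ample. This proves (d).

\emph{Step 6: the side $w(\pt)<0$.} Suppose that $\Mov(M)$ meets this side. By (d), we have $r\geq2$, and some $\widetilde N$ with $N$ ample and rational is interior. For general $w_1\in\V$ and $x\gg0$, the moduli space of the weight $w_1+xw_N\in\V$ is an $N$-Gieseker space $M'$ with general twist. By Steps~1 and~2, it agrees with $M$ in codimension $1$.

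We claim that the open set $U\subset M'$ of $\mu_N$-stable vector bundles has complement of codimension at least $2$. By Remark~\ref{rem-slope}, the space $M'$ agrees in codimension $1$ with a component of the stack of $\mu_N$-semistable sheaves. The proper nonzero saturated subsheaves of the same slope have finitely many classes. The weight $w_N$ vanishes on these classes, and none is proportional to $v$. Since $\widetilde N$ is interior, the argument of Step~2 shows that the strictly $\mu_N$-semistable locus has codimension at least $2$.

A $\mu_N$-stable sheaf that is not locally free is the kernel of a surjection $E_1\to\OO_p$ with $E_1$ slope-stable. It moves in a pencil of such kernels, on which $\theta(w)$ has degree $w(\pt)$. So it lies in the stable base locus of any rational interior class with $w(\pt)<0$. This proves the claim.

Let $M^*$ be an $N$-Gieseker space of class $v^\vee$ with general twist. Dualizing embeds $U$ in $M^*$ as an open set. It identifies $\theta(w)$ with $\theta(w^*)$, where $w^*(u)=-w(u^\vee)$. As in Step~1, we find that $\theta$ is bijective for $M^*$ and that $M^*\setminus U$ contains no divisor. So $M^*$ satisfies Assumption~\ref{ass} and has the same movable cone as $M$. Since $w^*(\pt)=-w(\pt)>0$, Steps~1--4 apply to $w^*$. The derived dual preserves the geometric stability conditions in $\Stab^\dag(S)$, and it identifies the moduli stacks and their Bayer--Macr\`i classes. This proves the remaining cases of (a), (b), and (c).
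\end{proof}

\begin{corollary}
Under Assumption~\ref{ass}, the map $M_0\dashrightarrow M$ is an isomorphism in codimension $1$, so $\ell$ takes values in $\Mov(M)$. For $\sigma=\sigma_{\omega,\beta}$ with $\Im Z(v)>0$, the following are equivalent:
\begin{itemize}
\item the class given by \eqref{eq-liu} lies in $\Mov(M)$;
\item $\sigma\in\mathcal D$, and $\ell(\sigma)$ is given by \eqref{eq-liu}.
\end{itemize}
\end{corollary}

\begin{proof}
The map $M_0\dashrightarrow M$ is a birational contraction, and $\rho(M_0)\leq\rho(S)+1=\rho(M)$. So it contracts no divisor. If $\theta(w_\sigma)$ is movable, then Step~1 gives a chamber adjacent to $\sigma$ whose moduli space agrees with $M$ in codimension $1$. Hence $\ell(\sigma)=\theta(w_\sigma)$. The converse follows from Theorem~\ref{thm-global}(b).
\end{proof}

\section{An application: sheaves supported in dimension $1$}\label{sec-dim1}

Let $r=0$, and let $D=c_1(v)$ be ample of positive genus. The normalized weights in $v^\perp$ are the pairs $(\xi,\tau)$ with $\xi.D=\ch_2(v)$. Tensoring with a line bundle $N$ in the lattice $\Gamma=D^\perp\subset\Pic(S)$ preserves $v$. It acts on weights by $(\xi,\tau)\mapsto(\xi+N,\tau)$.

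\begin{theorem}\label{thm-cone}
The group $\Gamma$ acts on $M$ by birational maps that are isomorphisms in codimension $1$. Its action on $\Mov(M)$ has a rational polyhedral fundamental domain, and the ample cones of the small $\QQ$-factorial modifications of $M$ form finitely many orbits. If $\rho(S)\geq2$, then $\Mov(M)$ is not rational polyhedral, so $M$ is not a Mori dream space.
\end{theorem}

\begin{proof}
Let $\Pi$ be a closed rational fundamental parallelotope for $\Gamma$ in the space of the $\xi$. By Step~2 of the proof of Theorem~\ref{thm-global} and by periodicity, there is a $\tau_1$ such that every generic weight with $\tau\geq\tau_1$ defines a Gieseker space. These spaces include $M$. They all satisfy Assumption~\ref{ass}, and they all contain the line bundles of class $v$ on smooth curves. By Lemma~\ref{lem-strata}(b), adjacent ones agree in codimension $1$. So they all agree with $M$ in codimension $1$. This proves the first assertion, and it shows that
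\[
\{\tau\geq\tau_1\}\subset\overline\V\subset\{\tau>-\tfrac12\}.
\]

Let $w\in\overline\V$, and fix an admissible $s$. Finitely many rational hyperplanes cut a neighborhood of $w$ into chambers on which $M_{\sigma_{w',s}}(v)$ is constant. If such a chamber meets $\V$, then its moduli space agrees with $M$ in codimension $1$, and all weights of the chamber are ample on it. So $\overline\V$ is locally rational polyhedral, and a neighborhood of $w$ meets finitely many ample cones.

The part of $\overline\V$ with $\xi\in\Pi$ and $\tau\leq\tau_1$ is compact. For $\tau\geq\tau_1$, the chambers do not depend on $\tau$. Hence the part of $\overline\V$ over $\Pi$ meets finitely many ample cones. In the affine coordinates $(\xi,\tau-\frac12\xi^2)$, it is the epigraph of a rational piecewise linear convex function on $\Pi$. The cone over it, together with the ray of $\mathcal S$, is rational polyhedral. It is a fundamental domain by Theorem~\ref{thm-main}(d).

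If $\rho(S)\geq2$, then $\Gamma$ is infinite and acts faithfully on $N^1(M)$. A strictly convex rational polyhedral cone of full dimension has only finitely many integral automorphisms. This gives the last assertion.
\end{proof}

\begin{example}\label{ex-elliptic}
Let $d=1$ and $v=[\OO_C]$ with $C\in|L|$. All members of $|L|$ are integral, and $M\to|L|$ is a rational elliptic surface. Its cone of curves is generated by the fiber and the sections $C\mapsto N|_C$, where $N\in\Gamma=E_8(-1)$. Write $\xi=-\frac12L+\xi_\perp$. By \eqref{eq-degree}, the class $\theta(w)$ has degree $1$ on the fiber. On the section of $N$ it has degree
\[
-w(N)=\tau-\tfrac18-\tfrac12(N-\xi_\perp)^2.
\]
If $\xi_\perp$ is a deep hole, then $\theta(w)$ is ample exactly when $\tau>-\frac38$. The classes \eqref{eq-liu} all have $\tau>0$. So they miss an open part of the ample cone, and the stability conditions of Lemma~\ref{lem-exist} are needed to reach it.
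\end{example}

\end{document}
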